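\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\unsat}{unsat}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Metric trees from triples: the cost of accuracy]{Reconstructing Metric Trees from Order Information on Triples: the Cost of Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if order information on the triples of $n$ points comes from a metric tree, then a tree violating at most $\delta n^3$ of the comparisons can be found in time $2^{O(\delta^{-1}\log\delta^{-1})}n^{O(1)}$. The power of $1/\delta$ is optimal in the whole range $\delta\ge 1/n$, unless 3-SAT can be solved in time $2^{O(N^{1-\varepsilon})}$. We also show that the exact problem on $n$ points encodes nondeterministic computations of length $n\log n$, and can have $n^{\Theta(n)}$ minimal solutions.
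\end{abstract}
\maketitle

\section{Introduction}
Suppose that each of $n$ species ranks the others from most to least closely related. We ask how long it takes to find an edge-weighted tree whose distances reproduce these rankings, or most of them. Babson \cite{Ba} proved that deciding whether an exact tree exists is NP-complete, and that finding one is NP-hard. Shah and Farach-Colton \cite{SF06} also proved this hardness, together with its analogue for a total order on all distances. These theorems do not say whether the difficulty lies only in the last few comparisons.

We determine the tradeoff between time and accuracy, up to lower order terms in the exponent. Given realizable data, a tree with fewer than $n^{3-\alpha}$ errors can be found in time $\exp(n^{\min(\alpha,1)+o(1)})$, and under a hypothesis on 3-SAT this is best possible for every $\alpha$. Thus allowing $n^2$ errors is of essentially no help, and allowing more helps at a definite rate. The algorithm also tolerates noise. NP-hardness with $n^{3-\varepsilon}$ errors could be obtained just by copying the points of Babson's instances, but that argument gives the exponent $\alpha/3$ in place of $\min(\alpha,1)$. The sharp exponent needs a new encoding.

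The Exponential Time Hypothesis has recently been reported to be false \cite{OAI}, so we use only the following weaker statement.
\begin{quote}
(H) There is no $\varepsilon>0$ for which 3-SAT with $N$ clauses can be decided in time $2^{O(N^{1-\varepsilon})}$.
\end{quote}
This is Manurangsi's Almost-ETH (see \cite[\S2.2]{AE}, and compare \cite{MIT}). The algorithm and the reductions themselves are unconditional.

Several neighbouring questions have been studied. Exact reconstruction is polynomial if all edges have the same length \cite{KW,KHM}. Hardness of the weighted problem was recently used to prove that recognizing leaf powers is NP-complete \cite{DLN}. For complete quartet data there is an approximation scheme \cite{JKL}. We know of no earlier algorithm with a comparable guarantee for weighted trees and distance comparisons. Finally, the edges containing midpoints between pairs of points need not suffice for a realization \cite{SF01}, and Babson found data with at least three minimal realizing geometries. We show that the largest possible number is $n^{\Theta(n)}$.

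We take two ideas from \cite{Ba}: a truth value is recorded by the way a vertex of degree four is resolved, and a clause is enforced by adding a cycle of comparisons. The algorithm uses exhaustive search on a sample, as in \cite{AKK}, the order distance of \cite{BGP}, and a count of inversions by displacements in the manner of \cite{DG}.

Section 2 fixes notation and Section 3 states the theorems. Section 4 encodes linear inequalities between distances, and with them 3-SAT. Sections 5 and 6 prove the two directions of this reduction. Section 7 treats the exact problem and Section 8 gives the algorithm.

\section{Notation}
\begin{definition}
A {\bf triples structure} $\sigma$ on a set $X$ of $n$ points assigns to each $z\in X$ a linear order $<_z$ on $X$ in which $z$ comes first.
\end{definition}
Transitivity is not required in \cite{Ba}, but it is necessary for realizability and easy to test. The midpoints structures of \cite{Ba} are the same data in another form.

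A {\bf tree metric} $d$ on $X$ is obtained by placing the elements of $X$ at points of a finite tree with nonnegative edge lengths. Its {\bf geometry} is the set of splits of $X$ induced by edges of positive length. We say that $z$ {\bf prefers} $x$ to $y$ if $d(z,x)<d(z,y)$.

\begin{definition}
A {\bf comparison} of $\sigma$ is a triple $(z;x,y)$ with $x<_zy$. The metric $d$ {\bf respects} it if $z$ prefers $x$ to $y$. Otherwise it is an {\bf error} of $d$. Write $\err(d)$ for the number of errors divided by $n^3$, and $\opt(\sigma)$ for the minimum of $\err(d)$ over tree metrics. A {\bf realization} is a tree metric without errors. A {\bf minimal geometry} of $\sigma$ is one that is minimal under inclusion among the geometries of realizations.
\end{definition}

\begin{lemma}\label{basic}
The following hold in any metric tree.
\begin{enumerate}
\item $d(u,v)+d(x,y)\le\max\{d(u,x)+d(v,y),\ d(u,y)+d(v,x)\}$.
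\item If $u,u'$ prefer $x$ to $y$ and $v,v'$ prefer $y$ to $x$, then $d(u,v)-d(u',v)=d(u,v')-d(u',v')$.
\item If both ends of a path prefer $x$ to $y$, so does every point of the path.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement is the four point condition \cite{Bu}. In the second, all four paths pass through the midpoint of $x$ and $y$. The third holds because $d(\cdot,x)-d(\cdot,y)$ is monotone along every path.
\end{proof}

For a 3-SAT formula $\varphi$, let $\unsat(\varphi)$ be the least fraction of its clauses violated by an assignment. Logarithms are to base $2$.

\section{Theorems}
\begin{theorem}\label{alg}
There are a constant $C$ and a deterministic algorithm which, given any triples structure $\sigma$ on $n$ points and $0<\delta\le1/2$, finds a tree metric with
$$\err(d)\le C\opt(\sigma)+\delta$$
in time $2^{O(\delta^{-1}\log\delta^{-1})}n^{O(1)}$. An optimal tree metric can be found in time $2^{O(n\log n)}$.
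\end{theorem}
This is proved in Section 8.

\begin{theorem}\label{red}
There are constants $c,C>0$ with the following property. Given a 3-SAT formula $\varphi$ with $k$ clauses and any $n\ge Ck$, one can construct in time $n^{O(1)}$ a triples structure $\sigma_{\varphi,n}$ on $n$ points which is realizable if $\varphi$ is satisfiable, and which always has
$$\opt(\sigma_{\varphi,n})\ge c\,\unsat(\varphi)/k .$$
\end{theorem}
\begin{proof}
The construction is in Section 4. Apply Propositions \ref{sound} and \ref{complete}.
\end{proof}

Together these give the main result.

\begin{theorem}\label{main}
Consider the task of finding a tree with few errors, given a realizable triples structure on $n$ points. Fix $\varepsilon>0$.
\begin{enumerate}
\item Achieving $n^{3-\varepsilon}$ errors is NP-hard. It is NP-hard even to distinguish realizable structures from those on which every tree makes more than $n^{3-\varepsilon}$ errors.
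\item Fix $0<\alpha\le3$ and put $a=\min(\alpha,1)$. Fewer than $n^{3-\alpha}$ errors can be achieved in time $2^{O(n^a\log n)}$. Under {\rm(H)} this cannot be done in time $2^{O(n^{a-\varepsilon})}$.
\item In polynomial time one can achieve $n^3\log\log n/\log n$ errors. Under {\rm(H)} one cannot achieve $n^3/(\log n)^{1+\varepsilon}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds are cases of Theorem \ref{alg}. For the lower bounds, note that an algorithm for the task can be run with a clock on any structure, after which we count the errors of its output. We may assume that $\varepsilon$ is small. Let $C'$ be a large constant.

An unsatisfiable formula has $\unsat(\varphi)\ge1/k$. So (1) follows from Theorem \ref{red} with $n=\lceil(C'k^2)^{1/\varepsilon}\rceil$.

Dinur's PCP theorem \cite{Di} turns a formula with $N$ clauses, in polynomial time, into a formula $\varphi$ with $k\le N(\log N)^{O(1)}$ clauses. It is satisfiable if the original is, and otherwise $\unsat(\varphi)\ge\gamma$ for an absolute constant $\gamma>0$. Apply Theorem \ref{red} with $n=\lceil(C'k)^{1/a}\rceil$ for (2), and with $\log n=\lceil(C'k)^{1/(1+\varepsilon)}\rceil$ for (3). In both cases the permitted value of $\err$ is at most $1/(C'k)<c\gamma/k$. The supposed algorithm would therefore decide the original formula in time $2^{O(k^{\beta})}$ for some $\beta<1$, contrary to (H).
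\end{proof}

The last theorem, proved in Section 7, concerns the factor $\log n$ in the exponent for the exact problem.

\begin{theorem}\label{exact}\
\begin{enumerate}
\item Fix a nondeterministic multitape Turing machine running in linear time. From an input of length $N$ one can compute, in time $2^{O(N/\log N)}$, a list of triples structures on $O(N/\log N)$ points each, such that the machine accepts if and only if one of them is realizable.
\item For arbitrarily large $n$ there are structures on $n$ points with $n^{\Omega(n)}$ minimal geometries.
\end{enumerate}
\end{theorem}
Part (2) is sharp, since there are only $n^{O(n)}$ geometries in all. By (1), deciding realizability in time $2^{o(n\sqrt{\log n})}$ would improve on the recent deterministic simulation of nondeterministic time $N$ in time $2^{O(N/\sqrt{\log N})}$ \cite{SS}. We do not settle whether the logarithms in the exponents of Theorem \ref{alg} can be removed, and we do not treat total orders on all distances.

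\section{Encoding}
The main construction adds points to a triples structure so as to impose linear inequalities on its realizations. The difficulty is that every comparison among the new points must be specified without knowing a solution.

\subsection{Inequalities}\label{ineq}
Let $\sigma$ be a triples structure on $Y$. Suppose we are given $o\in Y$ and a set $G\subseteq Y\setminus\{o\}$ of at least three points such that
$$o<_ag\qquad\text{for all }g\in G\text{ and }a\in Y\setminus\{g\}.$$
An {\bf admissible inequality} of length $l$ has the form
$$\sum_{j=1}^l d(a_j,g_j)<\sum_{j=1}^l d(a'_j,g'_j),$$
where $g_j,g'_j\in G$, $a_j\in Y\setminus\{g_j\}$ and $a_j'\in Y\setminus\{g_j'\}$. Its {\bf type} is the sequence of pairs $(g_j,g'_j)$.

We put it in a normal form. For $g\ne g'$ write
$$d(a,g)-d(a',g')=\big(d(a,g)-d(g',g)\big)+\big(d(g,g')-d(a',g')\big),$$
so that each term is a difference of two distances to one point of $G$. Put a trivial term $d(o,g)-d(o,g)$ in front. Then insert a trivial term between any two cyclically consecutive terms, using a point of $G$ different from both of theirs. After renaming, the inequality reads
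\begin{equation}\label{normal}
\sum_{i=1}^m(-1)^i\big(d(a_i,g_i)-d(b_i,g_i)\big)<0 .
\end{equation}
Here $m$ is even, $4\le m=O(l)$, and indices are taken modulo $m$. We have $g_i\ne g_{i-1}$ and $a_i,b_i\neq g_i$, and $a_i=b_i$ for $i=1,2$. The sequence $(g_i)$ can be chosen to depend only on the type.

\subsection{Probes and carriers}
Let $I$ be a list of admissible inequalities. For each type occurring in $I$ add points $H_1,\dots,H_m$, called {\bf probes}. For each inequality add two {\bf cycles} $z_1,\dots,z_m$ and $z'_1,\dots,z'_m$ of points, called {\bf carriers}. The number of new points is linear in the total length of $I$.

Choose a parameter $\Lambda_i$ for each probe $H_i$, a parameter $w$ for each cycle, and a parameter $\theta$ for each inequality. If there are $J$ parameters, give them the values $100,100^2,\dots,100^J$, and then add $100^{J+1}$ to each $\Lambda_i$. No nontrivial integer combination of them with coefficients of size at most $10$ vanishes.

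The {\bf model tree} has all of $Y$ at a single central point. Each probe $H_i$ is at the end of its own {\bf leg}, of length $D_i=\Lambda_i+\Lambda_{i-1}$. The carriers $z_i$ and $z_i'$ hang by pendant edges from the leg of the probe $H_i$ of their type. Write $\lambda_u$ for the distance from $u$ to the centre, and $D_i+\rho_u$ for the distance from a carrier $u$ to its probe. For a carrier $u$ in position $i$ of a cycle set
$$\lambda_u=\Lambda_i+(-1)^iw+\begin{cases}\theta&i=1\\0&i\ne1,\end{cases}
\qquad\qquad
\rho_u=\begin{cases}\theta&i=1,2\\0&i\ge3.\end{cases}$$
Thus $u$ is attached at distance $(\lambda_u-\rho_u)/2\in(0,D_i)$ from the centre, by an edge of length $(\lambda_u+\rho_u)/2>0$. Carriers on one leg belong to different cycles, so their attachment points differ. We call $u$ {\bf inside} $v$ if they are on the same leg and $u$ is attached nearer the centre. All carriers on a leg are inside its probe. In every cycle
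\begin{equation}\label{cycle}
\lambda_{z_i}+\lambda_{z_{i-1}}=D_i+\rho_{z_i}.
\end{equation}

\begin{lemma}\label{ties}
In the model tree the distances from a point $v$ to two distinct points differ by at least $100$, except in the following cases, where they are equal.
\begin{enumerate}
\item Each of the two points lies in $Y$ or is a carrier inside $v$ in a position $i\ge3$.
\item The points are $z_i,z_i'$ from one inequality, $i\in\{1,2\}$, and both are inside $v$.
\item $v=z_i$ and the points are $z_{i-1}$ and $H_i$, or the same holds with primes.
\end{enumerate}
\end{lemma}
\begin{proof}
All distances are multiples of $100$, and two of them are equal only if they agree as forms in the parameters. The numbers $\lambda_u$ are nonzero and pairwise distinct for $u\notin Y$. This settles the case $v\in Y$.

Let $v$ be on the leg of $H_i$. For $u\ne v$, the distance from $v$ to $u$, minus $\lambda_v$, is
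$$\lambda_u\ \text{ if $u$ is off the leg},\qquad
\rho_u\ \text{ if $u$ is inside $v$},\qquad
\lambda_u+\rho_v-\lambda_v\ \text{ if $v$ is inside $u$}.$$
Among values of the first two kinds, only $0$ and the $\theta$'s are repeated. This gives (1) and (2). If $u$ is a carrier, a value of the third kind involves the parameters $w$ of both $u$ and $v$, and no other value involves both. If $u=H_i$, then by (\ref{cycle}) the value is $\lambda$ of the predecessor of $v$ in its cycle. This gives (3).
\end{proof}

Write $s\prec_it$ to mean $s<t$ for even $i$ and $s>t$ for odd $i$. We want every realization to satisfy
\begin{align}
d(a_i,H_i)\prec_i d(z_i,H_i),\qquad d(z'_i,H_i)&\prec_i d(b_i,H_i)&&(i\ge3),\label{R1}\\
d(z'_i,H_i)&\prec_i d(z_i,H_i)&&(i=1,2),\label{R2}\\
d(z_i,H_i)\prec_i d(z_i,z_{i-1}),\qquad d(z'_i,z'_{i-1})&\prec_i d(z'_i,H_i)&&(\text{all }i).\label{R3}
\end{align}

\begin{definition}\label{ext}
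In the structure $\sigma^I$, each point $v$ ranks all points by their distance from $v$ in the model tree. The three kinds of ties are broken as follows.
\begin{enumerate}
\item The points of $Y$ are ordered by $<_v$ if $v\in Y$, and by $<_{g_i}$ if $v$ is on the leg of $H_i$. A tied carrier $z_i$ is inserted next to $a_i$, and a tied carrier $z_i'$ next to $b_i$, on the side where (\ref{R1}) puts it as seen from $H_i$. Carriers on the same side of the same point are ordered by a fixed numbering.
\item The points $z_i,z_i'$ are ordered as (\ref{R2}) orders them from $H_i$.
\item The order is given by (\ref{R3}).
\end{enumerate}
\end{definition}
The structure $\sigma^I$ extends $\sigma$ and is computable in polynomial time.

\subsection{Clauses}\label{clauses}
Let $\varphi$ have $k$ clauses and $V\le3k$ variables. Write a literal as $(v,s)$, with $v$ a variable and $s\in\{+,-\}$. Take
$$Y=\{o,x_1,\dots,x_V,g_0,g_+,g_-\},\qquad G=\{g_0,g_+,g_-\}.$$
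In $\sigma$, each point ranks itself first and the others in the order listed. Put
$$\tau(v,s)=d(x_v,g_0)+d(g_{-s},g_s)-d(x_v,g_s)-d(g_{-s},g_0).$$
For each clause, $I$ contains the inequality $\sum\tau(v,s)>0$, summed over the literals of the clause. These inequalities are admissible, have bounded length, and fall into boundedly many types.

Call $o$, the points of $G$ and the probes {\bf heavy}, and the other points of $\sigma^I$ {\bf light}. There are $O(1)$ heavy points and $O(k)$ light ones. For $n\ge Ck$ we can therefore replace each heavy point by at least $c_0n$ copies and each light point by at least $c_0n/k$ copies, with $n$ points in all and $c_0>0$ constant. Number the copies of each point. A copy of $u$ ranks itself first, and ranks the rest by the order $<_u$ of their originals and then by number. This is $\sigma_{\varphi,n}$.

\section{Nearly realizable implies nearly satisfiable}
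\begin{proposition}\label{sound}
Every tree metric $d$ on the points of $\sigma_{\varphi,n}$ has $\err(d)\ge c_0^3\unsat(\varphi)/k$.
\end{proposition}

Return for a moment to a general list $I$. The {\bf critical comparisons} of an inequality in $I$ are those of (\ref{R1})--(\ref{R3}), together with the following for each $i$:
\begin{itemize}
\item $(u;g_i,o)$ for $u\in\{H_i,z_i,z_i'\}$;
\item $(u;o,g_i)$ for $u\in\{a_i,b_i,z_{i\pm1},z'_{i\pm1}\}\setminus\{o\}$.
\end{itemize}
These are comparisons of $\sigma^I$ by Definition \ref{ext}(1) and the assumption on $o$ and $G$, because $a_i$, $b_i$ and $g_{i\pm1}$ all differ from $g_i$.

\begin{lemma}\label{force}
A tree metric which respects the critical comparisons of an inequality satisfies that inequality.
\end{lemma}
\begin{proof}
Some point prefers $g_i$ to $o$, so $d(g_i,o)>0$, and each of these two points prefers itself to the other. Apply Lemma \ref{basic}(2) to the pair $g_i,o$. It gives
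$$d(a_i,H_i)-d(b_i,H_i)=d(a_i,g_i)-d(b_i,g_i).$$
It also shows that $\Delta_i=d(z_i,u)-d(z'_i,u)$ is the same for all $u\in\{z_{i\pm1},z'_{i\pm1}\}$. Hence
$$E_i:=d(z_i,z_{i-1})-d(z'_i,z'_{i-1})=\Delta_i+\Delta_{i-1}.$$
Since $m$ is even, $\sum_i(-1)^iE_i=0$. By (\ref{R1})--(\ref{R3}),
$$(-1)^iE_i>(-1)^i\big(d(a_i,H_i)-d(b_i,H_i)\big)$$
for every $i$, the right side being $0$ for $i=1,2$. Summing gives (\ref{normal}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{sound}]
Choose one copy of each point of $\sigma^I$, uniformly and independently, and restrict $d$ to these copies. Call a clause spoiled if one of its critical comparisons is an error.

A comparison from (\ref{R1})--(\ref{R3}) contains a probe and a carrier. So it has at least $c_0^3n^3/k^2$ copies, and it is critical for only one clause. Any other critical comparison contains two heavy points. So it has at least $c_0^3n^3/k$ copies, and it is critical for at most $k$ clauses. Thus each error of $d$ contributes at most $k^2/(c_0^3n^3)$ to the expected number of spoiled clauses. Some choice of copies therefore spoils at most $k^2\err(d)/c_0^3$ clauses.

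Fix that choice. By Lemma \ref{basic}(1) for $x_v,g_0,g_+,g_-$, at most one of $\tau(v,+)$ and $\tau(v,-)$ is positive. Give $v$ the corresponding sign, or either sign if neither is positive. By Lemma \ref{force}, every unspoiled clause has a literal with $\tau(v,s)>0$ and is satisfied. Hence $k\unsat(\varphi)\le k^2\err(d)/c_0^3$.
\end{proof}

\section{Satisfiable implies realizable}
\begin{proposition}\label{complete}
If $\varphi$ is satisfiable then $\sigma_{\varphi,n}$ is realizable.
\end{proposition}

\begin{lemma}\label{extend}
In the setting of \ref{ineq}, if $\sigma$ has a realization satisfying all the inequalities of $I$, then a positive multiple of it extends to a realization of $\sigma^I$.
\end{lemma}
\begin{proof}
Scale the realization to have very small diameter $\eta$. Attach the leg of each probe $H_i$, of length $D_i$, at the point $g_i$. The position of a carrier $u$ on this leg is determined by the two numbers
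$$\bar\lambda_u=d(u,g_i),\qquad\bar\rho_u=d(u,H_i)-D_i.$$
We will choose them within $O(m\eta)$ of $\lambda_u$ and $\rho_u$. For small $\eta$ the carriers then lie along each leg in the same order as in the model tree, and all distances are within $1$ of the model distances. So only the ties of Lemma \ref{ties} need attention.

Let $v$ be on the leg of $H_i$. Its distance to $a\in Y$ is $d(v,g_i)+d(g_i,a)$. Its distance to a carrier $u$ inside $v$ is $d(v,g_i)+\bar\rho_u$. For $i\ge3$, take $\bar\rho_{z_i}$ very close to $d(g_i,a_i)$ and $\bar\rho_{z'_i}$ very close to $d(g_i,b_i)$, on the sides and in the order prescribed by Definition \ref{ext}(1). This settles the ties of the first kind.

Now consider one inequality, and put
$$A=\sum_{i\ge3}(-1)^i\bar\rho_{z_i},\qquad A'=\sum_{i\ge3}(-1)^i\bar\rho_{z'_i},\qquad
\kappa=\sum_{i=1}^m(-1)^id(g_i,g_{i-1}).$$
By (\ref{normal}) we have $A<A'$ if the choices above were close enough. Take $\bar\rho_{z_1},\bar\rho_{z_1'}$ very close to $\theta$, and $\bar\rho_{z_2},\bar\rho_{z_2'}$ very close to $\theta+\kappa-(A+A')/2$, with each pair ordered as in (\ref{R2}). This settles the ties of the second kind. It also gives
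$$\gamma:=\kappa-\sum_{i=1}^m(-1)^i\bar\rho_{z_i}>0,\qquad
\gamma':=\kappa-\sum_{i=1}^m(-1)^i\bar\rho_{z'_i}<0 .$$
Finally solve the equations
$$\bar\lambda_{z_i}+\bar\lambda_{z_{i-1}}+d(g_i,g_{i-1})=D_i+\bar\rho_{z_i}+(-1)^i\gamma/m\qquad(1\le i\le m)$$
recursively, starting from $\bar\lambda_{z_m}=\lambda_{z_m}$. They are consistent because the alternating sums of both sides equal $\kappa$. Comparison with (\ref{cycle}) shows that $\bar\lambda_{z_i}=\lambda_{z_i}+O(m\eta)$. The equations say that $d(z_i,z_{i-1})=d(z_i,H_i)+(-1)^i\gamma/m$. Do the same for the primed cycle with $\gamma'$. Then (\ref{R3}) holds, which settles the ties of the third kind.
\end{proof}

\begin{proof}[Proof of Proposition \ref{complete}]
Let $h$ be a satisfying assignment. Join $g_0,g_+,g_-$ to $o$ by edges of lengths $10(V+1)$, $10(V+2)$ and $10(V+3)$. Hang $x_v$, by an edge of length $10v$, from the point at distance $1$ from $o$ on the way to $g_{h(v)}$.

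Give the points of $Y$ the weights $0,10,20,\dots$ in the order listed in \ref{clauses}. The distance between two distinct points is within $2$ of the sum of their weights, so the tree realizes $\sigma$. Moreover $\tau(v,s)$ is $2$ if $s=h(v)$ and $0$ otherwise. Hence $I$ holds, and Lemma \ref{extend} gives a realization of $\sigma^I$. Attach the $j$th copy of each point to that point by an edge of length $j\varepsilon$. For small $\varepsilon>0$ this realizes $\sigma_{\varphi,n}$.
\end{proof}

\section{Encoding computations}
To prove Theorem \ref{exact} we make a single point carry about $\log n$ bits. A {\bf table system} has integers $m,B\ge1$, nonempty sets $A_0,\dots,A_{m-1}\subseteq\{0,\dots,B\}$, and variables $t_{ij}\in A_i$ for $0\le i,j<m$. It also has $E$ equations of the form $t+t'=t''$ among these variables.

\begin{proposition}\label{table}
From a table system one can construct a triples structure on $O(m^2+mB^2+E)$ points, in time polynomial in that number, which is realizable if and only if the system has a solution.
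\end{proposition}
\begin{proof}
Put $Q=100B$ and $W=100Q$. For integers $0\le q\le Q$ put
$$N_q=2Wm^2(q+1),\qquad r_{qi}=\dist(q,100A_i)-1 .$$
For any choice of $t_{ij}\in A_i$ we build a tree $T(t)$ on the segment $[0,Q]$. The height of a point is its distance from this segment.
\begin{itemize}
\item The point $o$ is at $0$. The point $e$ hangs from $1$ and has height $W$.
\item The point $x_{ij}$ hangs from $100t_{ij}$ and has height $2W(1+i+mj)$.
\item At each integer $q\in[0,Q]$ a path of length $N_q+3W/4$, called a stem, is attached. The points $y_{qj}$ hang from its far end and have heights $2N_q+2W(1+mj)$. The point $b_{qi}$ hangs from the point of the stem at height $N_q-Wi-r_{qi}/2$.
\item The points $L$ and $R$ hang from $0$ and $Q$. The heights of $L$, $R$ and the $b_{qi}$ are distinct positive multiples of a number $Z$, which is a multiple of $W$ exceeding ten times all other heights.
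\end{itemize}
All these points have distinct heights divisible by $W$.

Say that $u$ appears from $v$ at the value $d(v,u)$ minus the height of $v$. Unless $u$ and $v$ hang from the same stem, this value is within $Q$ of the height of $u$. On a common stem, $b_{qi}$ appears within $Z/5$ of its height. The point $y_{qj}$ appears from the other $y_{qj'}$ at $2W(1+mj)-3W/2$, and from $b_{qi}$ at $2W(1+i+mj)+r_{qi}$. So there is only one kind of close comparison: from $b_{qi}$, the point $x_{ij}$ appears at $2W(1+i+mj)+|q-100t_{ij}|$, and this is always beyond $y_{qj}$. Therefore $T(t)$ realizes a triples structure $\sigma$ which does not depend on $t$. The set $G$ consisting of $L$, $R$ and the $b_{qi}$ satisfies the assumption of \ref{ineq}.

For any tree metric on these points define
\begin{align*}
p(u)&=\tfrac12\big(d(u,L)-d(u,R)-d(o,L)+d(o,R)\big),\\
h(u)&=\tfrac12\big(d(u,L)+d(u,R)-d(L,R)\big),\\
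F_{qij}&=d(b_{qi},y_{qj})-h(b_{qi})-h(x_{ij}).
\end{align*}
In $T(t)$ these are the position of $u$ along the segment, its height, and $r_{qi}$. Write $F\approx c$ for the pair of inequalities $|F-c\,p(e)|<p(e)$. Let $I$ consist of the following.
\begin{enumerate}
\item $p(b_{qi})\approx q$ for all $q,i$.
\item $F_{qij}\approx r_{qi}$ whenever $i=0$ or $j=0$.
\item $h(x_{ij})+h(x_{00})-h(x_{i0})-h(x_{0j})\approx0$ for all $i,j$.
\item $p(b_{00})-p(e)<p(x_{ij})<p(b_{Q0})+p(e)$ for all $i,j$.
\item $p(x)+p(x')-p(x'')\approx0$ for the points $x,x',x''$ of each equation.
\end{enumerate}
In each inequality the coefficients of the distances sum to zero, and every distance has an end in $G$. After doubling, the inequalities are therefore admissible. Items (1) and (2) give $O(mQ)$ inequalities of length $O(Q)$. The others give $O(m^2+E)$ inequalities of bounded length. So $\sigma^I$ has the stated size. If $t$ is a solution then $T(t)$ satisfies $I$, and $\sigma^I$ is realizable by Lemma \ref{extend}.

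Conversely, a realization of $\sigma^I$ satisfies $I$ by Lemma \ref{force}. In particular $p(e)>0$, and we scale so that $p(e)=1$. In $\sigma$ the points $y_{qj}$ rank $y_{q0}$ before $e$, and the points $b_{qi}$ rank $e$ before $y_{q0}$. So Lemma \ref{basic}(2) gives
$$d(b_{qi},y_{qj})=d(b_{qi},y_{q0})+d(b_{q0},y_{qj})-d(b_{q0},y_{q0}).$$
With items (2) and (3) this yields $F_{qij}>r_{qi}-4$ for all $q,i,j$. Lemma \ref{basic}(1) for $b_{qi},x_{ij},L,R$ gives
$$h(b_{qi})+h(x_{ij})+|p(b_{qi})-p(x_{ij})|\ \ge\ d(b_{qi},x_{ij})\ >\ d(b_{qi},y_{qj}).$$
Hence $|p(b_{qi})-p(x_{ij})|>F_{qij}$. By item (1),
$$|q-p(x_{ij})|>\dist(q,100A_i)-6\qquad\text{for every }q .$$
By items (1) and (4) the left side is less than $2$ for some $q$. So $p(x_{ij})$ is within $10$ of $100t_{ij}$ for a unique $t_{ij}\in A_i$. Item (5) gives $100|t+t'-t''|<31$ for each equation, so $t$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
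For (1) we use blocks, as in \cite{HPV}. Cut the tapes into blocks of $\ell=\lfloor\varepsilon\log N\rfloor$ cells, and the running time into $K=O(N/\log N)$ segments of $\ell$ steps. The machine idles after halting. During a segment each head stays within three consecutive blocks. Enumerate the $2^{O(K)}$ ways of specifying, for each segment and tape, whether the head ends in its starting block or in the one to the left or right.

Each choice gives a constraint system with $O(K)$ variables. They are the initial contents of the blocks used, and, at the end of each segment, the contents of its blocks and the state together with the head offsets. Their values can be coded in $\{0,\dots,D-1\}$ with $D=2^{O(\ell)}$. Each segment is one constraint of bounded arity. Its relation depends only on the specified head moves and can be computed in time $2^{O(\ell)}$. Unary constraints fix the initial values and require acceptance. There are thus $O(K)$ constraints, using $O(D)$ distinct relations. By repeating variables we give them all the same constant arity $r$. Choose $\varepsilon$ so small that $B=D^r\le K^{1/4}$, and discard any system with an empty relation.

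Replace each variable $v$ by variables $t_{v,i}\in\{aD^i:0\le a<D\}$ for $0\le i<r$. Require $\sum_it_{v,i}$ to have all its $r$ digits in base $D$ equal. For a constraint on $v_0,\dots,v_{r-1}$, require the digits of $\sum_it_{v_i,i}$ to form an allowed tuple. With new variables for the sums and partial sums, this takes $O(K)$ equations $t+t'=t''$ and $O(K)$ variables, whose ranges are $O(D)$ distinct subsets of $\{0,\dots,B\}$. Arrange the variables in a square of side $m=O(\sqrt K)$, with one range per row and unused variables as padding. Proposition \ref{table} gives a structure on $O(K)$ points.

For (2) take $B=\lfloor\sqrt m\rfloor$, all $A_i=\{0,\dots,B\}$, and no equations. Then $n=\Theta(m^2)$, and there are $(B+1)^{m^2}=n^{\Omega(n)}$ solutions. As above, each realization encodes a solution, and each solution is encoded by some realization. Suppose two realizations encode values $t<t'$ at a point $x$, and let $b=b_{q0}$ with $q=100t+50$. In the first $p(x)<p(b)$, so it has a split separating $L,x$ from $b,R$. In the second $p(x)>p(b)$, so it has a split separating $L,b$ from $x,R$. No geometry contains both splits. So realizations with nested geometries encode the same solution, and every solution has a minimal geometry of its own.
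\end{proof}

\section{Approximate reconstruction}
We now prove Theorem \ref{alg}. The algorithm guesses a tree on a small sample and hangs every point from a path between two sample points. By Lemma \ref{basic}(3), a point ranks the others well as soon as both ends of its path do.

We use the standard fact that $M$ hyperplanes cut $\mathbb R^j$ into $(M+2)^{O(j)}$ faces. If the coefficients are bounded integers, a rational point in each face can be found in time $(M+j)^{O(j)}$, by adding the hyperplanes one at a time and solving linear programs. For a fixed binary tree with leaf set $X$, the errors depend only on the signs of $O(n^3)$ linear forms in the edge lengths. Trying all trees and all faces finds an optimum in time $2^{O(n\log n)}$.

Put $k=\lceil C_1/\delta\rceil$ for a large constant $C_1$. By the previous paragraph we may assume $n>k$. For linear orders $\pi,\pi'$ on $X$, let $K(\pi,\pi')$ be the number of pairs which they order differently, divided by $n^2$. This is a metric. Write $K(z,z')$ for $K(<_z,<_{z'})$.

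\subsection{Samples}
Identify $X$ with a subset of $\mathbb F_p$ for a prime $n\le p\le2n$. For a random polynomial $f$ of degree at most $4$, let
$$S=\{x\in X:f(x)\in\{0,\dots,k-1\}\}.$$
The events $x\in S$ are $5$-wise independent and have probability $\nu=k/p=\Theta(k/n)$. Let $U$ be an independent copy of $S$. There are only $n^{O(1)}$ outcomes. The algorithm tries all those with $3\le|S|\le10k$ and $|U|\le10k$, an event of probability at least $1/2$.

The fourth moment inequality gives, for any set $A$ of $u$ points,
\begin{equation}\label{tail}
\Pr\big[\,|A\cap S|\le\nu u/2\,\big]=O\big(\min\{1,(\nu u)^{-2}\}\big).
\end{equation}
This remains true conditional on a given point outside $A$ being in $S$. The sum of (\ref{tail}) over all $u\geq1$ is $O(1/\nu)$.

\subsection{Skeletons and placements}
A {\bf skeleton} consists of
\begin{itemize}
\item a binary tree with nonnegative edge lengths, whose leaves are copies of the points of $S\cup U$;
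\item a cyclic order on $S$, in which $s'$ denotes the successor of $s$;
\item positive integers $c_s$ for $s\in S$, with sum at most $11k$.
\end{itemize}
The {\bf lane} of $s$ is the path from $s$ to $s'$. A {\bf placement} is a choice of a lane together with a new leaf hanging from a point of it. An {\bf assignment} gives each $z\in X$ a placement $P_z$, on the lane of some $s_z$, with at most $c_s/\nu$ points on the lane of $s$. The leaves $P_z$, each on its own pendant edge, define a tree metric $d$ on $X$.

For $s\in S$, a placement $P$ and $x\in X$, put
$$j_s(P)=|\{u\in U:d(s,u)<d(s,P)\}|,\qquad j_s(x)=|\{u\in U:u<_sx\}|,$$
where $d(s,u)$ is measured in the skeleton. Put $\Delta_s(x)=|j_s(P_x)-j_s(x)|$. Let $Z_s(x)$ be the largest size of an interval of $<_s$ with endpoint $x$ in which the proportion of points of $U$ is less than $\nu/4$, or $0$ if there is no such interval. Define
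\begin{align*}
\beta_s&=\frac2{n^2}\sum_{x\in X}\Big(Z_s(x)+\frac{4(2\Delta_s(x)+1)}\nu\Big),\\
\Phi&=\frac1n\sum_{z\in X}\big(K(z,s_z)+K(z,s'_z)\big)+\sum_{s\in S}\frac{c_s}{\nu n}(\beta_s+\beta_{s'}).
\end{align*}

\begin{lemma}\label{cost}
Every assignment has $\err(d)\le\Phi+1/n$.
\end{lemma}
\begin{proof}
Call a pair $x<_sy$ inverted at $s$ if $d(s,P_x)\ge d(s,P_y)$. In that case $j_s(P_x)\ge j_s(P_y)$, so $j_s(y)-j_s(x)\le\Delta_s(x)+\Delta_s(y)$. Charge the pair to whichever endpoint $v$ has the larger $\Delta_s$. The interval of $<_s$ from $x$ to $y$ contains at most $2\Delta_s(v)+1$ points of $U$. Its size is therefore at most $\max\{Z_s(v),4(2\Delta_s(v)+1)/\nu\}$. At most twice this many pairs are charged to $v$, so at most $n^2\beta_s$ pairs are inverted at $s$.

At most $n^2$ errors $(z;x,y)$ have $x=z$. For any other error, Lemma \ref{basic}(3) shows that one of the two ends $s$ of the lane of $z$ fails to prefer $P_x$ to $P_y$. Then either $<_s$ and $<_z$ disagree on $x,y$, or the pair is inverted at $s$. Sum over $z$, using the bound $c_s/\nu$ on the number of points in each lane.
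\end{proof}

\begin{lemma}\label{good}
For some outcome $(S,U)$ which the algorithm tries, there are a skeleton and an assignment with $\Phi=O(\opt(\sigma)+1/k)$.
\end{lemma}
\begin{proof}
Let $d^*$ be optimal. Adding small generic pendant edges creates no errors. So we may assume that $d^*$ comes from a binary tree $T^*$ with leaf set $X$, and that distances from each $z$ define a linear order $<^*_z$. Put $e(z)=K(<_z,<_z^*)$. The average of $e(z)$ is $\opt(\sigma)$.

Order $X$ cyclically by a planar drawing of $T^*$, so that the two sides of every split are arcs. For the skeleton take the subtree spanned by $S\cup U$, with the induced cyclic order on $S$. Let $s_z$ be the last point of $S$ at or before $z$. Let $N_s$ be the number of $z$ with $s_z=s$, and put $c_s=\lceil\nu N_s\rceil$. These numbers sum to at most $k+|S|\le 11k$.

The projection of $z$ to the subtree spanned by $S$ lies on the lane of $s_z$. Otherwise some edge would separate $z$ and a point of $S$ from $s_z$ and $s_z'$, and its sides would not be arcs. Hang $P_z$ from this projection, by an edge whose length is the distance from the projection to $z$. Then $d(s,P_z)=d^*(s,z)$ for all $s\in S$. In particular $\beta_s$ depends only on $s$ and $U$, and we regard it as defined for every $s\in X$. We make three estimates.

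First, $\Delta_s(x)$ is at most the number of $u\in U$ such that $<_s$ and $<_s^*$ disagree on $u,x$. Hence $\mathbb E\sum_x\Delta_s(x)\le2\nu n^2e(s)$. If $2^i\le Z_s(x)<2^{i+1}$, then one of the at most two intervals of size $2^i$ with endpoint $x$ has fewer than $\nu2^i/2$ points of $U$. So (\ref{tail}) gives $\mathbb E\,Z_s(x)=O(1/\nu)$, and
$$\mathbb E\,\beta_s=O(e(s)+1/k).$$

Second, fix $x\ne y$. The points $z$ with $x<_z^*y$ form one side of a split, and so form an arc. If $<_z^*$ disagrees on $x,y$ with $<^*_{s_z}$ or $<^*_{s'_z}$, then an end of this arc lies between $z$ and that sample point. Thus no point of $S$ lies strictly between $z$ and that end. Summing (\ref{tail}) shows that the expected number of such $z$ is $O(1/\nu)$. Therefore
$$\mathbb E\ \frac1n\sum_z\big(K(<_z^*,<^*_{s_z})+K(<_z^*,<^*_{s'_z})\big)=O(1/k).$$

Third, use $K(z,s)\le e(z)+K(<^*_z,<^*_s)+e(s)$ and $c_s\le\nu N_s+1$ in the definition of $\Phi$. The terms $e(z)$ contribute $2\opt(\sigma)$, and the middle terms have just been bounded. What remains is at most $\sum_{s\in X}\omega_s(e(s)+\beta_s)$. Here $\omega_s=0$ for $s\notin S$, and otherwise
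$$\omega_s=(N_s+N_{s^-}+2/\nu)/n,$$
where $s^-$ is the predecessor of $s$ in $S$. Conditional on $s\in S$, the gaps $N_s$ and $N_{s^-}$ have expectation $O(1/\nu)$ by (\ref{tail}). So $\mathbb E\,\omega_s=O(1/n)$. Also $\omega_s$ is independent of $\beta_s$.

Counting outcomes which are not tried as $0$, we obtain $\mathbb E\,\Phi=O(\opt(\sigma)+1/k)$. The outcomes which are tried have probability at least $1/2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Fix $S$ and $U$. There are $k^{O(k)}$ choices for the unweighted tree, the cyclic order and the numbers $c_s$. Fix these too. The edge lengths remain to be chosen.

The value of $\Phi$ depends on a placement $P$ only through its lane and the set of pairs $(s,u)$ with $d(s,u)<d(s,P)$. Suppose $P$ hangs by an edge of length $h\ge0$ from position $t$ along a given edge of the skeleton. Then $d(s,P)$ is $h\pm t$ plus a sum of edge lengths. So a given set of pairs occurs on that edge exactly when a system of strict and weak linear inequalities in $h,t$ is solvable. The coefficients of $h$ and $t$ are $0$ or $\pm1$, and the constant terms come from a fixed list of $O(k^3)$ linear forms in the edge lengths.

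Eliminate $h$ and then $t$ by the Fourier--Motzkin method. Solvability is then determined by the signs of combinations of at most four of these forms, with bounded integer coefficients. These combinations and the coordinates define $k^{O(1)}$ hyperplanes in the space of edge lengths, which has dimension $O(k)$. The least value of $\Phi$ over all assignments is constant on each of the $k^{O(k)}$ faces in the nonnegative orthant. So it suffices to try one point from each face.

For a fixed skeleton, $\Phi$ is a constant plus a sum over $z\in X$ of a cost depending only on $z$ and $P_z$. On each edge there are only $k^{O(1)}$ essentially different placements, namely the faces of an arrangement of lines in the $(h,t)$ plane. So we can find the cheapest placement of each point on each lane. Minimizing $\Phi$ subject to the capacities $\lfloor c_s/\nu\rfloor$ is then a minimum cost bipartite matching problem.

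Output the metric with the fewest errors among all those found. The total time is $k^{O(k)}n^{O(1)}$. By Lemmas \ref{cost} and \ref{good} the output has $\err(d)=O(\opt(\sigma)+1/k)$, and the term $O(1/k)$ is at most $\delta$ when $C_1$ is large.
\end{proof}

\end{document}
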